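\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\U}{{\rm U}}
\newcommand{\rmH}{{\rm H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FQ}{\mathcal{L}_G^\alpha}
\newcommand{\Bun}{{\sf Bun}}
\newcommand{\Diff}{{\sf Diff}}
\newcommand{\Sing}{{\sf Sing}}
\newcommand{\Cyl}{{\sf Cyl}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\sq}{/\!\!/}

\title{The Freed--Quinn line bundle from a pairing with fundamental cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

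\begin{document}

\begin{abstract}
A finite group $G$ and a level $\alpha$ determine a 2-group $\cG$. Berwick-Evans, Cliff and Murray proved that the isomorphism classes of lifts of a $G$-bundle on a surface to a $\cG$-bundle form the unit circle of the Freed--Quinn line. We give a short proof. A lift is a primitive of $\alpha$ on a cover, and evaluating this primitive on fundamental cycles gives a vector in the Freed--Quinn line. The construction involves no choices and applies in every genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface and $G$ a finite group. A level $\alpha\in Z^3(BG;\U(1))$ gives rise to two hermitian line bundles on the groupoid $\Bun_G(\Sigma)$ of principal $G$-bundles. The first is the bundle $\FQ$ of Freed and Quinn~\cite{FQ}, whose invariant sections are the states of Chern--Simons theory on~$\Sigma$. The second, $\cL_\cG$, is due to Berwick-Evans, Cliff and Murray~\cite{BCM}. This paper gives a short proof of their theorem that the two agree.

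The second bundle comes from the 2-group $\cG$ with objects $G$, automorphism groups $\U(1)$ and associator $\alpha$, where $\U(1)$ is discrete. For a $G$-bundle $P\to\Sigma$, set
\begin{equation}\label{eq:LG}
\cP_\cG(P):=\{\text{$\cG$-bundles lifting $P$}\}/\text{isomorphism},\qquad
\cL_\cG(P):=\cP_\cG(P)\times_{\U(1)}\C .
\end{equation}
Here $\U(1)\simeq\check\rmH^2(\Sigma;\U(1))$ acts by twisting with flat gerbes.

Write $\Diff(\Sigma)$ for the group of orientation-preserving diffeomorphisms. By a \emph{bundle map} $\psi\colon P\to P'$ we mean a $G$-equivariant map covering some $f\in\Diff(\Sigma)$. Bundle maps are the morphisms of $\Bun_G(\Sigma)\sq\Diff(\Sigma)$, and they act on both $\cL_\cG$ and $\FQ$.

\begin{thm}[{\cite[Theorem 1.1]{BCM}}]\label{thm:main}
For every $G$-bundle $P\to\Sigma$, the set $\cP_\cG(P)$ is a $\U(1)$-torsor and there is a canonical isometry
\[
\cL_\cG(P)\xrightarrow{\ \sim\ }\FQ(P).
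\]
These isometries commute with all bundle maps, and isotopic bundle maps act in the same way on each side. Thus $\cL_\cG\simeq\FQ$ as line bundles over $\Bun_G(\Sigma)$, equivariantly for the mapping class group.
\end{thm}

\begin{rmk}
The construction in \cite[\S3]{BCM} assumes that $\Sigma$ is closed and connected of genus at least one. The proof below includes the sphere, and Remark~\ref{rmk:disconnected} treats disconnected surfaces.
\end{rmk}

\subsection{The pairing}
A vector in a Freed--Quinn line is a function $\ell$ on fundamental 2-cycles that obeys
\[
\ell(z+\partial w)=\alpha(w)\,\ell(z).
\]
A lift of $P$ to $\cG$ is a \v Cech 2-cochain $\gamma$ with $d\gamma=\alpha$, once $\alpha$ is pulled back to a cover. The function $z\mapsto\gamma(z)$ then obeys exactly this rule. Hence a lift is a unit vector in the Freed--Quinn line.

Two points need proof. First, we need a complex of cycles on which \v Cech cochains can be evaluated and which maps to the singular chains of $BG$. Singular simplices with one lift to the cover for each vertex serve both purposes. Second, two lifts should give the same vector exactly when they are isomorphic. This holds because the three associators in the definition of a morphism of $\cG$-bundles are the values of $\alpha$ on the three tetrahedra of a prism.

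\subsection{Earlier work}
The only previous proof of Theorem~\ref{thm:main} that we know is that of~\cite{BCM}. It first constructs $\cP_\cG$ as an equivariant $\U(1)$-bundle, using the \v Cech and holonomy presentations of $\Bun_G(\Sigma)$. It then trivializes this bundle over a third presentation by triangulations, and compares the resulting cocycle with a mapping cylinder invariant on three kinds of morphisms. We use only the definitions of~\cite{BCM}. Since we never trivialize either bundle, there are no cocycles to compare, and both the torsor property and the isomorphism follow from one identity, Lemma~\ref{lem:key}.

The ingredients have earlier sources. Lines of functions on fundamental cycles are due to Freed and Quinn \cite[Appendix~B]{FQ}; see also~\cite{MW}. The pairing of $\gamma$ with the fundamental cycle of a triangulation is how \cite{BCM} chooses its trivialization, and the cochain $\beta$ below appears in \cite[\S3.1]{BCM}. The view of $\cG$-bundles as trivializations of a 2-gerbe is developed in~\cite{BCMNP}, and the use of $P$ itself as the cover for that 2-gerbe goes back to~\cite{CJMSW}. Torsors of trivializations are a familiar model for transgression~\cite{Brylinski}, and Waldorf~\cite{Waldorf} relates trivializations of 2-gerbes to Chern--Simons theory. Prisms give the usual cocycle formulas for transgression~\cite{Willerton}. Lemma~\ref{lem:nerve} is a form of the classical nerve theorem; compare \cite{Segal,DI}.

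\section{Background on covers, 2-group bundles and integration lines}

Chains have integer coefficients. Cochains take values in $\U(1)$ and are written multiplicatively, with $dc(w)=c(\partial w)$.

We take $BG$ to be the realization of the nerve of $G$. Freed and Quinn use a singular 3-cocycle $\hat\alpha$ on $BG$, while $\cG$ is defined by a normalized group cocycle $\alpha\colon G^3\to\U(1)$. The two are related by restriction: $\alpha$ is the value of $\hat\alpha$ on the simplices of the nerve. Every $\alpha$ arises this way, because the inclusion of bar chains into singular chains has a chain retraction.

\subsection{Cycles on a cover}
A \emph{cover} is a surjective submersion $u\colon Y\to\Sigma$, and a \emph{refinement} of $Y$ is a cover $Z$ with a map $Z\to Y$ over $\Sigma$. We omit pullbacks to refinements from the notation. A cover is \emph{good} if it is the disjoint union of open subsets of $\Sigma$ whose nonempty finite intersections are contractible. Any finite collection of covers has a common good refinement \cite[\S5]{BT}.

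A \emph{\v Cech $n$-cochain} is a locally constant function $Y^{[n+1]}\to\U(1)$ on the $(n+1)$-fold fiber product over~$\Sigma$. It is \emph{normalized} if it equals $1$ whenever two adjacent arguments coincide.

\begin{defn}
Let $S(Y)$ be the diagonal of the bisimplicial set $B_{p,q}=\Sing_q(Y^{[p+1]})$. Thus an $n$-simplex of $S(Y)$ is a tuple $\tau=(\tau_0,\dots,\tau_n)$ of lifts $\tau_k\colon\Delta^n\to Y$ of one singular simplex of $\Sigma$. Its $k$th face is obtained by deleting $\tau_k$ and restricting the other entries to the $k$th face of $\Delta^n$.
\end{defn}

A \v Cech $n$-cochain is constant on each such $\tau\colon\Delta^n\to Y^{[n+1]}$. This makes the \v Cech complex a subcomplex of the cochain complex of $S(Y)$.

\begin{lem}\label{lem:nerve}
The projection $S(Y)\to\Sing(\Sigma)$ is an isomorphism on homology. If $Y$ is good, then the \v Cech complex and its normalized subcomplex both compute the cohomology of $S(Y)$.
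\end{lem}

\begin{proof}
We use the following standard fact \cite[Chapter~IV, \S1]{GJ}: a map of bisimplicial sets that is a weak equivalence for each fixed value of one index induces a weak equivalence of diagonals.

Let $A\subset\Sing(\Sigma)$ consist of the simplices $\sigma$ whose set $\Lambda_\sigma$ of lifts to $Y$ is nonempty. For fixed $q$, the simplicial set $B_{\bullet,q}$ is the disjoint union over $\sigma\in A_q$ of the contractible simplicial sets $\Lambda_\sigma^{\bullet+1}$. Hence $S(Y)\to A$ is a weak equivalence. Barycentric subdivision and its chain homotopy to the identity are natural for continuous maps, so they preserve the chains of $A$. Since $u$ has local sections, any given singular chain lies in $A$ after enough subdivisions. Hence $\rmH_*(\Sing(\Sigma),A)=0$, which proves the first claim.

If $Y$ is good, the components of each $Y^{[p+1]}$ are contractible, so $S(Y)\to\pi_0(Y^{[\bullet+1]})$ is a weak equivalence. The (normalized) \v Cech complex is the (normalized) cochain complex of the target.
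\end{proof}

\begin{defn}
A \emph{model} of $\Sigma$ is a simplicial set $S$ with a map $S\to\Sing(\Sigma)$ that is an isomorphism on homology. A \emph{fundamental cycle} of $S$ is a 2-cycle whose image represents $[\Sigma]$.
\end{defn}

Each $S(Y)$ is a model. For a \v Cech 2-cocycle $c$ on $Y$, put $\langle c,[\Sigma]\rangle:=c(z)$, where $z$ is any fundamental cycle of $S(Y)$. This number is unchanged by refinement. As $\U(1)$ is divisible, $\rmH^n(-;\U(1))=\Hom(\rmH_n(-),\U(1))$. So on a good cover, Lemma~\ref{lem:nerve} gives:
\begin{enumerate}
\item[(C1)] every normalized \v Cech 3-cocycle is the differential of a normalized 2-cochain;
\item[(C2)] a \v Cech 2-cocycle $c$ is a coboundary if and only if $\langle c,[\Sigma]\rangle=1$, and every element of $\U(1)$ equals $\langle c,[\Sigma]\rangle$ for some normalized $c$.
\end{enumerate}
This is the usual identification $\check\rmH^2(\Sigma;\U(1))\simeq\U(1)$ given by the orientation.

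\subsection{Lifts to the 2-group}
We recall the definition from \cite[Definition~2.28]{BCM}. Subscripts indicate arguments, so that $\rho_{01}=\rho(y_0,y_1)$ and $h_1=h(y_1)$.

A \emph{$\cG$-bundle} consists of a cover $Y$, a locally constant map $\rho\colon Y^{[2]}\to G$ with $\rho_{01}\rho_{12}=\rho_{02}$, and a normalized \v Cech 2-cochain $\gamma$ with $d\gamma=\alpha(\rho_{01},\rho_{12},\rho_{23})$. Its underlying $G$-bundle is the quotient of $Y\times G$ by $(y_0,\rho_{01}g)\sim(y_1,g)$.

A \emph{1-morphism} $(Y,\rho,\gamma)\to(Y',\rho',\gamma')$ consists of a common refinement $Z$, a locally constant map $h\colon Z\to G$ with $\rho'_{01}h_1=h_0\rho_{01}$, and a \v Cech 1-cochain $\eta$ on $Z$ satisfying
\begin{equation}\label{eq:morphism}
d\eta=\frac{\gamma}{\gamma'\beta},\qquad
\beta:=\frac{\alpha(h_0,\rho_{01},\rho_{12})\,\alpha(\rho'_{01},\rho'_{12},h_2)}{\alpha(\rho'_{01},h_1,\rho_{12})}.
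\end{equation}
Its underlying map of $G$-bundles is $[y,g]\mapsto[y,h(y)g]$. The 2-morphisms play no role in~\eqref{eq:LG}.

Now fix $P$. A \emph{lift} of $P$ is a $\cG$-bundle with an isomorphism from its underlying $G$-bundle to $P$. Two lifts are \emph{isomorphic} if some 1-morphism between them induces the identity of $P$. The set $\cP_\cG(P)$ of isomorphism classes is the fiber over $P$ of the groupoid defined in \cite[\S3.2]{BCM}.

These notions can be stated without $\rho$ and $h$. For $p,p'$ in one fiber of $P$, define $p^{-1}p'\in G$ by $p'=p\,(p^{-1}p')$. The cover $P\to\Sigma$ carries the normalized \v Cech 3-cocycle
\[
\alpha_P(p_0,p_1,p_2,p_3):=\alpha(p_0^{-1}p_1,\;p_1^{-1}p_2,\;p_2^{-1}p_3).
\]
An isomorphism from the underlying $G$-bundle of $(Y,\rho,\gamma)$ to $P$ is the same as a map $s\colon Y\to P$ over $\Sigma$ with $\rho_{01}=s_0^{-1}s_1$. A lift is therefore a triple
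\[
(Y,s,\gamma),\qquad s\colon Y\to P,\qquad d\gamma=s^*\alpha_P,
\]
with $\gamma$ normalized. A 1-morphism $(Y,s,\gamma)\to(Y',s',\gamma')$ induces the identity of $P$ exactly when $s=s'h$. This determines $h$, and $\rho'_{01}h_1=h_0\rho_{01}$ then holds automatically. Substituting in \eqref{eq:morphism} gives
\begin{equation}\label{eq:beta}
\beta=\frac{\alpha_P(s'_0,s_0,s_1,s_2)\,\alpha_P(s'_0,s'_1,s'_2,s_2)}{\alpha_P(s'_0,s'_1,s_1,s_2)}.
\end{equation}
So two lifts are isomorphic if and only if $\gamma/(\gamma'\beta)$ is a \v Cech coboundary on some common refinement.

A flat gerbe, that is, a normalized \v Cech 2-cocycle $c$, acts on lifts by $\gamma\mapsto\gamma c$ on a common refinement. A bundle map $\psi\colon P\to P'$ over $f$ acts by
\begin{equation}\label{eq:action}
\psi_*\big(Y\xrightarrow{u}\Sigma,\ s,\ \gamma\big)=\big(Y\xrightarrow{f\circ u}\Sigma,\ \psi\circ s,\ \gamma\big).
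\end{equation}
These are the actions of \cite[\S3.3--3.4]{BCM}, the second written covariantly.

\subsection{Integration lines}
The next definition is that of \cite[Proposition~B.1]{FQ}, with $\Sing(\Sigma)$ replaced by an arbitrary model.

\begin{defn}
For a 3-cocycle $a$ on a model $S$, let $I(S,a)$ be the space of complex-valued functions $\ell$ on the fundamental cycles of $S$ such that
\[
\ell(z+\partial w)=a(w)\,\ell(z)\qquad\text{for all 3-chains } w.
\]
\end{defn}

\begin{lem}\label{lem:line}
The space $I(S,a)$ is a hermitian line, and evaluation at any fundamental cycle is an isometry onto $\C$. A map $\phi\colon S'\to S$ of models over $\Sigma$ induces an isometry $\phi^*\colon I(S,a)\to I(S',\phi^*a)$.
\end{lem}

\begin{proof}
Fix a fundamental cycle $z$. Every other one has the form $z+\partial w$. Since $\rmH_3(S)=0$, the chain $w$ is unique up to a boundary, so $a(w)$ is well defined. Hence $\ell(z)$ can be prescribed freely and determines $\ell$, and $|\ell(z)|$ does not depend on $z$. The map $\phi$ preserves fundamental cycles, so $(\phi^*\ell)(z')=\ell(\phi_*z')$ defines an isometry.
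\end{proof}

\section{A $\U(1)$-bundle from the pairing with fundamental cycles}

Set $I_P:=I(S(P),\alpha_P)$. A bundle map $\psi\colon P\to P'$ gives an isomorphism $S(P)\to S(P')$ that matches $\alpha_P$ with $\alpha_{P'}$ and preserves fundamental cycles. It therefore acts on these lines by $(\psi_*\ell)(\psi_*z)=\ell(z)$.

Let $(Y,s,\gamma)$ be a lift of $P$. Since $d\gamma=s^*\alpha_P$, the function $z\mapsto\gamma(z)$ is a unit vector in $I(S(Y),s^*\alpha_P)$. By Lemma~\ref{lem:line}, it is the pullback along $s$ of a unique unit vector in $I_P$.

\begin{defn}
Let $\Phi(Y,s,\gamma)\in I_P$ be the unique vector $\ell$ such that
\begin{equation}\label{eq:Phi}
\ell(s_*z)=\gamma(z)\qquad\text{for all fundamental cycles $z$ of $S(Y)$.}
\end{equation}
\end{defn}

It is immediate from \eqref{eq:Phi} that $\Phi$ is unchanged by refining $Y$, and that
\begin{equation}\label{eq:twist}
\Phi(Y,s,\gamma c)=\langle c,[\Sigma]\rangle\,\Phi(Y,s,\gamma)
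\end{equation}
for every flat gerbe $c$ on $Y$.

\begin{lem}\label{lem:key}
Let $(Z,s,\gamma)$ and $(Z,s',\gamma')$ be lifts of $P$ on the same cover. Then $c:=\gamma/(\gamma'\beta)$ is a \v Cech cocycle, and
\[
\Phi(Z,s,\gamma)=\langle c,[\Sigma]\rangle\,\Phi(Z,s',\gamma').
\]
\end{lem}

\begin{proof}
The maps $s',s\colon S(Z)\to S(P)$ are simplicially homotopic. The homotopy sends an $n$-simplex $\tau$ and a monotone map $\theta\colon[n]\to[1]$ to the tuple whose $k$th entry is $s'\tau_k$ if $\theta(k)=0$ and $s\tau_k$ if $\theta(k)=1$. Its prism operator is
\[
K\tau=\sum_{k=0}^n(-1)^k\,(s'\tau_0,\dots,s'\tau_k,\,s\tau_k,\dots,s\tau_n)\circ\epsilon_k,
\qquad \partial K+K\partial=s_*-s'_*,
\]
where $\epsilon_k\colon\Delta^{n+1}\to\Delta^n$ is the $k$th codegeneracy. For $n=2$, the three terms of $K\tau$ give the three factors of \eqref{eq:beta}. That is,
\[
\beta=\alpha_P\circ K .
\]
As $\alpha_P$ is a cocycle, it follows that $d\beta=s^*\alpha_P/s'^*\alpha_P=d\gamma/d\gamma'$. Hence $dc=1$.

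Let $\ell$ and $\ell'$ be the vectors of the two lifts, and let $z$ be a fundamental cycle of $S(Z)$. Then
\[
\ell'(s_*z)=\ell'(s'_*z+\partial Kz)=\beta(z)\,\gamma'(z)=c(z)^{-1}\gamma(z)=c(z)^{-1}\ell(s_*z).
\]
A vector of $I_P$ is determined by its value on one fundamental cycle, so $\ell=c(z)\,\ell'$.
\end{proof}

\begin{prop}\label{prop:torsor}
The map $\Phi$ induces a $\U(1)$-equivariant bijection from $\cP_\cG(P)$ to the unit circle of $I_P$. It commutes with bundle maps.
\end{prop}

\begin{proof}
If two lifts are isomorphic, then $c=\gamma/(\gamma'\beta)$ is a coboundary on a common refinement, and they have the same vector by Lemma~\ref{lem:key}. Conversely, suppose that they have the same vector, and pass to a common good refinement. Lemma~\ref{lem:key} gives $\langle c,[\Sigma]\rangle=1$. By (C2), $c$ is a coboundary, so the lifts are isomorphic. Thus $\Phi$ is well defined and injective on $\cP_\cG(P)$.

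Choose a good refinement $s\colon Y\to P$ of the cover $P\to\Sigma$. By (C1), there is a lift $(Y,s,\gamma)$. By (C2) and \eqref{eq:twist}, its twists by flat gerbes give all unit vectors. Formula \eqref{eq:twist} also shows that twisting descends to an action of $\U(1)$ on $\cP_\cG(P)$ for which $\Phi$ is equivariant.

Finally, the action \eqref{eq:action} changes neither $S(Y)$, nor its fundamental cycles, nor $\gamma$. Hence $\Phi(\psi_*(Y,s,\gamma))$ and $\psi_*\Phi(Y,s,\gamma)$ both take the value $\gamma(z)$ on $\psi_*s_*z$, so they are equal.
\end{proof}

\section{The comparison with the Freed--Quinn line bundle}

\subsection{The definition of Freed and Quinn}
Let $EG$ be the realization of the simplicial set $G^{\bullet+1}$, with the right action $(g_0,\dots,g_n)\cdot g=(g^{-1}g_0,\dots,g^{-1}g_n)$. The quotient map $EG\to BG$ sends $(g_0,\dots,g_n)$ to $[g_0^{-1}g_1|\cdots|g_{n-1}^{-1}g_n]$. A \emph{classifying map} for $P$ is a $G$-map $F\colon P\to EG$, and we write $\bar F\colon\Sigma\to BG$ for its quotient. Classifying maps exist, and any two are $G$-homotopic.

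\begin{defn}[{\cite[\S1]{FQ}}]\label{defn:FQ}
The space $\FQ(P)$ consists of the functions $\lambda(F,y)\in\C$ of a classifying map $F$ and a fundamental cycle $y$ of $\Sing(\Sigma)$ such that
\begin{equation}\label{eq:FQ}
\lambda(F,y+\partial w)=\hat\alpha(\bar F_*w)\,\lambda(F,y),\qquad
\lambda(F',y)=\hat\alpha\big(\bar H_*([0,1]\times y)\big)\,\lambda(F,y)
\end{equation}
for all 3-chains $w$ and all $G$-homotopies $H$ from $F$ to $F'$. The norm of $\lambda$ is $|\lambda(F,y)|$. A bundle map $\psi\colon P\to P'$ over $f$ acts by $(\psi_*\lambda)(F,f_*y)=\lambda(F\circ\psi,y)$, where now $F$ classifies $P'$.
\end{defn}

By \eqref{eq:FQ}, the function $\lambda$ is determined by any one of its values, so $\FQ(P)$ has dimension at most one.

\begin{prop}\label{prop:FQ}
There is a canonical isometry $I_P\simeq\FQ(P)$ that commutes with bundle maps. Isotopic bundle maps induce the same map on these lines.
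\end{prop}

\begin{proof}
The bundle $E_P:=(P\times EG)/G\to\Sigma$ has contractible fibers, so $\Sing(E_P)$ is a model of $\Sigma$. Pull $\hat\alpha$ back along $E_P\to BG$ and set $J_P:=I(\Sing(E_P),\hat\alpha)$. We define two restriction maps
\begin{equation}\label{eq:zigzag}
I_P\xleftarrow{\ j^*\ }J_P\xrightarrow{\ r\ }\FQ(P).
\end{equation}

A classifying map $F$ gives a section $F^\sharp$ of $E_P$ lifting $\bar F$, and a $G$-homotopy gives a homotopy of sections. Put $(r\ell)(F,y):=\ell(F^\sharp_*y)$. Both rules in \eqref{eq:FQ} are instances of the rule defining $J_P$; for the second, use $\partial H^\sharp_*([0,1]\times y)=F'^\sharp_*y-F^\sharp_*y$. The map $r$ preserves norms, so it is an isometry onto $\FQ(P)$.

Next let $\tau=(\tau_0,\dots,\tau_n)$ be a simplex of $S(P)$. Choose a lift $\tilde\sigma\colon\Delta^n\to P$ of its image in $\Sigma$, and write $\tau_k=\tilde\sigma g_k$. Regard $(g_0,\dots,g_n)$ as a map $\Delta^n\to EG$ and set
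\[
j(\tau):=[\tilde\sigma,(g_0,\dots,g_n)]\colon\Delta^n\to E_P .
\]
Replacing $\tilde\sigma$ by $\tilde\sigma g$ replaces $g_k$ by $g^{-1}g_k$ and leaves $j(\tau)$ unchanged. Hence $j\colon S(P)\to\Sing(E_P)$ is a well-defined simplicial map over $\Sigma$. The image of $j(\tau)$ in $BG$ is $[\tau_0^{-1}\tau_1|\cdots|\tau_{n-1}^{-1}\tau_n]$, so $j^*\hat\alpha=\alpha_P$. By Lemma~\ref{lem:line}, $j^*$ is an isometry.

A bundle map $\psi$ over $f$ induces the map $E_P\to E_{P'}$, $[p,e]\mapsto[\psi(p),e]$. This map lies over $BG$, commutes with $j$, and carries $(F\circ\psi)^\sharp$ to $F^\sharp\circ f$. So both arrows of \eqref{eq:zigzag} commute with bundle maps.

Finally, an isotopy $\psi_t$ of bundle maps gives a homotopy of maps $E_P\to E_{P'}$ whose composite to $BG$ is independent of $t$. Let $w$ be its prism on a fundamental cycle $z$ of $E_P$, so that $\partial w=\psi_{1*}z-\psi_{0*}z$. Then $w$ has the same image in $BG$ as the prism on $z$ of the constant homotopy of $E_P$. The latter is a 3-cycle in $E_P$, hence a boundary, so $\hat\alpha(w)=1$. Thus $\ell'(\psi_{1*}z)=\ell'(\psi_{0*}z)$ for all $\ell'\in J_{P'}$, which says that $\psi_0$ and $\psi_1$ induce the same map $J_P\to J_{P'}$.
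\end{proof}

\begin{rmk}
In \cite[\S4.1]{BCM}, the bundle $\FQ$ is described by a cocycle. This is Definition~\ref{defn:FQ} written in bases. Indeed, trivialize $\FQ(P)$ and $\FQ(P')$ by evaluation at $(F,y)$ and $(F',y')$, and let $\psi\colon P\to P'$ cover $f$. Extend $F$ and $F'$ to a classifying map $H$ of the mapping cylinder $\Cyl(\psi)$, and let $w$ be a 3-chain in $\Cyl(f)$ with $\partial w=y'-y$. Together with the projection $\Cyl(\psi)\to P'$, the map $H$ defines a map $\Cyl(f)\to E_{P'}$. It sends $w$ to a chain with boundary $F'^\sharp_*y'-\psi_*F^\sharp_*y$. Hence $\psi$ acts by the scalar $\hat\alpha(\bar H_*w)$. For cycles and classifying maps coming from triangulations, this is the cocycle used in~\cite{BCM}.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:torsor}, $\cP_\cG(P)$ is a $\U(1)$-torsor and $[x,v]\mapsto v\,\Phi(x)$ is an isometry $\cL_\cG(P)\to I_P$. Compose it with the isometry $I_P\simeq\FQ(P)$ of Proposition~\ref{prop:FQ}. Both isometries commute with bundle maps. Taking bundle maps over the identity of $\Sigma$ gives an isomorphism $\cL_\cG\simeq\FQ$ of line bundles over $\Bun_G(\Sigma)$, and taking all bundle maps shows that it is $\Diff(\Sigma)$-equivariant.

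Isotopic bundle maps act in the same way on $\FQ$ by Proposition~\ref{prop:FQ}, and therefore also on $\cL_\cG$. An isotopy of diffeomorphisms lifts uniquely to an isotopy of any bundle map covering its initial point. Hence both actions depend only on mapping classes, and the isomorphism is equivariant for the mapping class group.\qed

\begin{rmk}\label{rmk:disconnected}
Suppose that $\Sigma$ is closed and oriented with components $\Sigma_1,\dots,\Sigma_m$. Then $\cP_\cG(P)=\prod_i\cP_\cG(P|_{\Sigma_i})$ is a torsor over $\check\rmH^2(\Sigma;\U(1))\simeq\U(1)^m$ by the connected case. Define $\cL_\cG(P)$ as the line associated to the character $\langle-,[\Sigma]\rangle$. The definition of $\Phi$, formula \eqref{eq:twist}, Lemma~\ref{lem:key} and Proposition~\ref{prop:FQ} do not use connectedness. So $\Phi$ again induces an equivariant isomorphism $\cL_\cG\simeq\FQ$.
\end{rmk}

\end{document}
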